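\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Machine minimization with laminar and agreeable time windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-preemptive machine minimization, where jobs with release dates and deadlines are to be scheduled on as few identical machines as possible. For laminar time windows we obtain the first constant approximation ratio. The ratio is $2$, in time quasi-polynomial in the number of jobs and the time horizon. We show that beating $2$, even asymptotically, is NP-hard. For times encoded in binary we obtain the ratio $6$ in quasi-polynomial time. We also study agreeable windows, which include the case of a common release date. For such inputs we design a polynomial time algorithm that uses $\opt+O(\opt^{2/3}\log^{1/3}(\opt+1))$ machines, so the asymptotic approximation ratio is $1$.
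\end{abstract}

\section{Introduction}
We study non-preemptive machine minimization. The input consists of $n\geq 2$ jobs and an integer horizon $D\geq 2$. Job $j$ has a \emph{window} $W_j=[r_j,d_j)\subseteq[0,D)$ and a length $1\leq p_j\leq d_j-r_j$, where all these numbers are integers. A \emph{placement} of $j$ is an interval $[s,s+p_j)\subseteq W_j$, and a \emph{schedule} selects one placement for every job. The \emph{load} at time $t$ is the number of selected placements containing $t$, and the \emph{cost} is the maximum load. The cost equals the number of machines needed, since placements can be assigned to machines greedily by their start times. Rounding all start times down keeps the jobs of each machine disjoint, so it does not matter whether start times must be integers. Bin packing is the special case where all windows are equal.

The optimal cost is denoted by $\opt$. An algorithm has absolute approximation ratio $\rho$ if its cost never exceeds $\rho\cdot\opt$, and asymptotic approximation ratio $\rho$ if its cost is at most $\rho\cdot\opt+o(\opt)$. Our algorithms are randomized. Their cost bounds always hold, and their running times are bounded in expectation.

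Two classes of inputs have received particular attention (see e.g.\ \cite{CMS}). An input is \emph{laminar} if any two windows are disjoint or one contains the other. To define the second class, say that $W_i$ is \emph{strictly inside} $W_j$ if $r_j<r_i$ and $d_i<d_j$. The \emph{nesting depth} $k$ is the largest number of windows in a sequence where each one is strictly inside the next. An input is \emph{agreeable} if $k=1$, that is, if the jobs can be sorted by release dates and by deadlines simultaneously. Note that $k$ is at most the number of distinct release dates.

For general windows, randomized rounding \cite{RT} gives the ratio $O(\log n/\log\log n)$. Chuzhoy, Guha, Khanna and Naor \cite{CGKN} showed that this is the integrality gap of the natural relaxation. They also designed an algorithm of cost $O(\opt^2)$, and deduced the ratio $O(\sqrt{\log n/\log\log n})$. Whether a constant ratio is possible is a long-standing question; a positive answer was announced in \cite{CC} and later withdrawn. Im, Li, Moseley and Torng \cite{ILMT} obtained a constant ratio in quasi-polynomial time, but with machines that are faster than those of the optimal solution by a factor of $1+\eps$. Without extra speed, we know of no bound better than that of \cite{CGKN} for laminar inputs, even in quasi-polynomial time.

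For agreeable inputs a constant ratio is known, and it can even be achieved online \cite{CMS}. The case of a common release date was studied by Cieliebak et al.\ \cite{CEHWW}, and by Yu and Zhang \cite{YZ}, who obtained the ratio $2$. We know of no smaller asymptotic ratio for this case. An absolute ratio below $\frac32$ is NP-hard already for bin packing.

\paragraph{Our results.}
For laminar inputs we design an algorithm of absolute ratio $2$ with running time $(nD)^{O(\log n\log D)}$. We prove that for every fixed $h$ it is NP-hard to distinguish $\opt\leq h$ from $\opt\geq 2h$, for laminar inputs with polynomially bounded $D$. Thus, for such inputs, $2$ is the best possible ratio in quasi-polynomial time, both absolute and asymptotic, unless NP has randomized quasi-polynomial time algorithms. For arbitrary $D$ we obtain the ratio $6$ in time $n^{O(\log^2 n)}(\log D)^{O(1)}$.

For inputs of nesting depth $k$ we design a polynomial time algorithm of cost $(1+\eps)\opt+O(k\eps^{-2}\log(\opt+1))$. In particular, the asymptotic ratio for agreeable inputs is $1$. An additive term that is linear in $k$ is unavoidable. We do not obtain a constant ratio for general windows, and we do not know whether the laminar algorithm can be made polynomial.

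Our shifting steps resemble a step in the approximation scheme of Balogh, Epstein and Levin \cite{BEL} for ordered open end bin packing. There, the items that exceed the capacity of their bins are sorted and shifted, and the first group of them is moved to new bins. After this shift, the order of the input matters only at a few guessed breakpoints, called a certificate (a term we borrow), and linear grouping \cite{FL} can be applied separately between the breakpoints. No bin needs to be enlarged, just as we avoid extra speed. For laminar inputs we shift jobs separately in every region of a hierarchical partition of time, and we guess a short certificate for each region. For agreeable inputs we remove the first group of the jobs that exceed a breakpoint, which prevents the rounding errors of different scales from adding up.

We use several known tools. Our groups grow geometrically, in the spirit of \cite{KK}. Dynamic programming over a hierarchical partition of time, with guessed crossing jobs, appears in \cite{ILMT}. The relaxation is solved by multiplicative weights \cite{PST}, and it is rounded by sampling with alterations, as in \cite{CCKR}.

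\section{Fractional schedules and inputs with a large optimal cost}
A \emph{fractional schedule} gives every job a probability distribution with finite support over its placements. To \emph{sample} it means to choose the placements of all jobs independently. Its load $c(t)$ is the expected load of the sample at time $t$.

\begin{lemma}\label{lp}
A fractional schedule with $c(t)\leq\opt+\frac12$ for all $t$ can be computed in time polynomial in $n$ and $\log D$.
\end{lemma}
\begin{proof}
Let $\eta=1/(4n^2)$ and $Q=\lceil 16n^2\ln D\rceil$. Every integer $t\in[0,D)$ has a weight $y(t)$, which is initially $1$. We perform $Q$ rounds. In each round, every job chooses a placement with an integer start time and minimum total weight. Then $y(t)$ is multiplied by $1+\eta u(t)$, where $u(t)\leq n$ is the number of placements of this round that contain $t$. The output gives every job the uniform distribution over its $Q$ choices.

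Comparing with an optimal schedule shows that $\sum_t y(t)u(t)\leq\opt\cdot\sum_t y(t)$ in every round. Hence the final total weight is at most $De^{\eta Q\cdot\opt}$. By $\ln(1+z)\geq z-z^2$, the final weights also satisfy $\ln y(t)\geq\eta Q(c(t)-\eta n^2)$. Therefore $c(t)\leq\opt+\frac{\ln D}{\eta Q}+\eta n^2\leq\opt+\frac12$.

The function $y$ is stored as a step function with $O(nQ)$ steps, whose values have polynomial bit length. Some placement of minimum weight has an endpoint at a step or at an end of the window, so each round takes polynomial time.
\end{proof}

We fix this fractional schedule, and let $m=\lceil\max_t c(t)\rceil\leq\opt+1$. We use the following form of the Chernoff bound.

\begin{lemma}\label{chernoff}
Let $X$ be a sum of independent indicator variables with mean at most $\mu$, and let $\eps>0$ and $a\geq0$. Then $\Pr[X\geq(1+\eps)\mu+a]\leq(1+\eps)^{-a}$.
\end{lemma}
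\begin{proof}
We have $E[(1+\eps)^X]\leq e^{\eps\mu}\leq(1+\eps)^{(1+\eps)\mu}$. Apply Markov's inequality.
\end{proof}

\begin{corollary}\label{large}
Let $m_0=5+2\log_{3/2}(2n)$. There is a polynomial time algorithm whose cost is at most $2\cdot\opt$ for every input with $\opt\geq m_0$.
\end{corollary}
\begin{proof}
Sample the fractional schedule, and let $a=\log_{3/2}(2n)$. Given the placement of $j$, the number of other jobs running at its start time has mean at most $m$. It is therefore at least $\frac32m+a$ with probability at most $\frac1{2n}$. The maximum load is attained at a start time, so with probability at least $\frac12$ the cost is at most $\frac32m+a+1$. We repeat until this happens. If $\opt\geq m_0$, then $\frac32m+a+1\leq 2\cdot\opt$.
\end{proof}

\section{A quasi-polynomial time algorithm for laminar inputs}
By Corollary \ref{large}, it remains to deal with $\opt=O(\log n)$. The pre-processing step builds a hierarchy of regions, such that every window is described by a single path of the hierarchy. The guessing step replaces the jobs that are sent into a region by a short certificate. A dynamic program finds the certificates, and the post-processing step turns its output into a schedule.

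\subsection{The pre-processing step}
We partition $[0,D)$ into $N\geq2$ intervals, called \emph{cells}, such that every window is a union of cells. We use two such partitions. The \emph{fine} partition has $N=D$ cells of length $1$. The \emph{coarse} partition is obtained by cutting at time $1$ and at all release dates and deadlines, and it has $N\leq2n+2$.

A \emph{container} is a union of consecutive cells, and it is \emph{wide} if it has at least two cells. A set of jobs \emph{fits} into a container if their total length is at most its length, and, in the case of a wide container, there is at most one job. A \emph{packing} is a multiset of containers with an assignment of all jobs to them, such that the jobs of each container fit into it and their windows contain it. The \emph{height} of a multiset of containers is the maximum number of them sharing a cell. Let $M^*$ be the minimum height of a packing.

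\begin{lemma}\label{cells}
A packing of height $M$ yields a schedule of cost at most $M$. We have $M^*\leq\opt$ for the fine partition, and $M^*\leq3\cdot\opt$ for the coarse partition.
\end{lemma}
\begin{proof}
For the first claim, run the jobs of each container one after the other inside it. For the fine partition, use the placements of an optimal schedule with integer start times as containers.

For the coarse partition, consider one machine of an optimal schedule. A job that meets at least two cells receives the union of these cells as its container. The jobs that run inside a single cell share one container, equal to this cell. As windows are unions of cells, this gives a packing. A cell lies in at most three containers of the machine: one equal to the cell, and one for a job crossing each of its endpoints.
\end{proof}

Since the windows are laminar, they can be extended to a family $\cal L$ of intervals that forms a binary tree. Its root is $[0,D)$, its leaves are the cells, and every other member is the disjoint union of its two children. This tree may be deep, so we define a second one, whose nodes are called \emph{regions}. A region is a set of cells, which we identify with their union. It need not be an interval.

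The root region consists of all cells. For a region $R$ with at least two cells, choose $E_R\in\cal L$ that contains between $\frac13$ and $\frac23$ of the cells of $R$. To find it, descend in $\cal L$ from the root, always to a child containing the larger number of cells of $R$, until the fraction is at most $\frac23$. The children of $R$ are $R\cap E_R$ and $R\setminus E_R$. The leaves of this tree are the cells, and its depth is $H=O(\log N)$.

Every job $j$ has a \emph{path} that starts at the root region. From a non-leaf region $R$ it continues to $R\cap E_R$ if $W_j\subsetneq E_R$, and to $R\setminus E_R$ otherwise. The cell where it ends is the \emph{home} of $j$. The home need not lie in $W_j$.

\begin{lemma}\label{path}
Let $R$ be a non-leaf region on the path of $j$. The child of $R$ that is not on this path is either contained in $W_j$ or disjoint from $W_j$.
\end{lemma}
\begin{proof}
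If $W_j\subsetneq E_R$, this child is $R\setminus E_R$, which is disjoint from $W_j$. Otherwise it is $R\cap E_R$, and by laminarity $E_R$ is either contained in $W_j$ or disjoint from it.
\end{proof}

We say that a container \emph{belongs} to the smallest region containing it. Thus a container is wide exactly when it belongs to a non-leaf region $R$. In that case it meets both children of $R$, so it crosses an endpoint of $E_R$. Consequently, in a multiset of height $M$, at most $2M$ containers belong to any non-leaf region.

\subsection{The guessing step}
Let $b=\lfloor\log_2n\rfloor+1$. A \emph{certificate} is a multiset of at most $n$ numbers, each of which is the length of some job, with at most $b$ distinct values. Its elements are called \emph{items}. Items reserve space for jobs, and they fit into containers by the same rules as jobs. A \emph{ticket} is a pair $(Y,s)$, where $Y$ is a region or a container and $s$ is a number. Job $j$ \emph{may use} this ticket if $Y\subseteq W_j$ and $p_j\leq s$.

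\begin{definition}
A \emph{plan} of height at most $M$ consists of the following.
\begin{enumerate}
\item A certificate $\Lambda_R$ for every region $R$ other than the root. For each item $s$ of $\Lambda_R$, a ticket $(R,s)$ is \emph{issued} at the parent of $R$.
\item A multiset of containers of height at most $M$, and an assignment of all items to these containers. The items of $\Lambda_R$ are assigned to containers contained in $R$, and the items of each container fit into it. For each wide container $C$ without an item, a ticket $(C,|C|)$ is issued at the region to which $C$ belongs, where $|C|$ is its length.
\item An assignment of distinct tickets to all jobs. Each job receives a ticket that it may use, and that was issued at a region containing its home.
\end{enumerate}
\end{definition}

\begin{lemma}\label{structure}
There is a plan of height at most $2M^*$.
\end{lemma}
\begin{proof}
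Fix a packing of height $M^*$. Let $C_j$ be the container of job $j$, and let $R_j$ be the region to which it belongs. We call $j$ \emph{direct} if $R_j$ is not a leaf and it contains the home of $j$. In this case $C_j$ is wide and holds no other job.

For every other job we define a region $\rho(j)$ such that
\begin{equation}\label{rho}
C_j\subseteq\rho(j)\subseteq W_j,\quad\mbox{and the parent of $\rho(j)$ contains the home of $j$.}
\end{equation}
If $R_j$ is the home of $j$, let $\rho(j)=R_j=C_j$. Otherwise $R_j$ does not contain the home, and we let $\rho(j)$ be the largest region that contains $R_j$ but not the home. Its parent is on the path of $j$, and it meets $W_j$ since it contains $C_j$. By Lemma \ref{path} it is contained in $W_j$.

The plan uses two copies of every container, so its height is $2M^*$. Fix a non-root region $R$, and let $j_1,\ldots,j_g$ be the jobs with $\rho(j)=R$, sorted by non-increasing length. For $1\leq i\leq g$ let $i'$ be the largest power of two not exceeding $i$. The $i$th item of $\Lambda_R$ is $p_{j_{i'}}$, so there are at most $b$ distinct values. Since $\lceil i/2\rceil\leq i'\leq i$, we have
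\begin{equation}\label{shift}
p_{j_i}\ \leq\ p_{j_{i'}}\ \leq\ p_{j_{\lceil i/2\rceil}}\ .
\end{equation}
The $i$th item takes the place of job $j_{\lceil i/2\rceil}$, in the first copy of its container if $i$ is odd, and in the second copy if $i$ is even. In each copy, the place of a job is taken by at most one item, which is no longer than that job by (\ref{shift}). Hence the items fit, and by (\ref{rho}) their containers are contained in $R$.

Job $j_i$ receives the ticket of the $i$th item, which is allowed by (\ref{rho}) and (\ref{shift}). A direct job $j$ receives the ticket of the first copy of $C_j$. This copy has no item, and its ticket is issued at $R_j$, which contains the home of $j$.
\end{proof}

\subsection{The dynamic program}
Fix an integer $M=O(\log n)$. A \emph{state} is a tuple $(R,{\cal C},I,T)$. Here $R$ is a region, and $\cal C$ is the multiset of containers that belong to its proper ancestors. The multiset $I$ consists of the items that have to be placed in containers contained in $R$. The multiset $T$ consists of the tickets passed down to the jobs whose homes are in $R$. In the initial state, $R$ is the root and the three multisets are empty.

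If $R$ is a cell, let $M'$ be $M$ minus the number of containers of $\cal C$ containing it. The state is \emph{feasible} if $M'\geq0$, the items of $I$ can be packed into $M'$ bins of size $|R|$, and the jobs with home $R$ can be matched to distinct tickets of $T$ that they may use.

If $R$ has children $R'$ and $R''$, we try all ways of making the following choices.
\begin{enumerate}
\item Choose at most $2M$ containers that belong to $R$, and add them to $\cal C$. Each of them either receives one item of $I$ that fits, which is removed from $I$, or contributes its ticket to $T$.
\item Choose certificates $\Lambda_{R'}$ and $\Lambda_{R''}$, and add their tickets to $T$.
\item Split $I$ into $I'$ and $I''$, and split $T$ into $T'$ and $T''$.
\end{enumerate}
The state is feasible if for some choice both $(R',{\cal C},I'\cup\Lambda_{R'},T')$ and $(R'',{\cal C},I''\cup\Lambda_{R''},T'')$ are feasible, where the unions are of multisets.

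\begin{lemma}\label{dp}
The initial state is feasible if and only if there is a plan of height at most $M$. Such a plan can be found, if it exists, with $(nN)^{O(\log n\log N)}$ arithmetic operations.
\end{lemma}
\begin{proof}
Assume that the initial state is feasible. Collect the choices made at all regions, where the bins used at a cell become containers equal to this cell. Every item of $\Lambda_R$ is placed exactly once, in a container that belongs to $R$ or to a descendant of $R$. Every ticket reaches exactly one cell, which lies in the region where it was issued. A container that contains a cell belongs to this cell or to an ancestor of it, so the tests at the cells bound the height by $M$. We obtain a plan.

Conversely, given a plan, choose at each region the containers and certificates of the plan. Recall that at most $2M$ containers belong to a non-leaf region. Send every remaining item to the child containing its container, and every ticket to the child containing the home of its job. Unused tickets are sent arbitrarily. All states reached in this way are feasible.

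In a reachable state, each of the three multisets has $O((b+M)H)=O(\log n\log N)$ distinct elements. The number of possible elements and their multiplicities are polynomial in $n$ and $N$. This bounds the number of states, and the number of choices in each state, by $(nN)^{O(\log n\log N)}$. At a cell we solve one bipartite matching problem and one bin packing problem. The latter is solved within the same bound by dynamic programming over the sub-multisets of $I$.
\end{proof}

\subsection{The post-processing step}
Given a plan, a job with a ticket $(R,s)$ takes the place of the corresponding item. The job is no longer than the item, and its container is contained in $R\subseteq W_j$. A job with a ticket $(C,|C|)$ is put into $C$. The remaining items are discarded. This gives a packing of the same height, and hence a schedule, by Lemma \ref{cells}.

We run the dynamic program for every positive integer $M\leq6m_0$, and we also run the algorithm of Corollary \ref{large}. The output is the cheapest schedule found. If $\opt\geq m_0$, its cost is at most $2\cdot\opt$. Otherwise $2M^*\leq6m_0$, and its cost is at most $2M^*$ by Lemmas \ref{structure} and \ref{dp}. Applying Lemma \ref{cells} to the two partitions proves our first main result.

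\begin{theorem}
For laminar inputs there is an algorithm of absolute approximation ratio $2$ with running time $(nD)^{O(\log n\log D)}$, and an algorithm of absolute approximation ratio $6$ with running time $n^{O(\log^2n)}(\log D)^{O(1)}$.
\end{theorem}

\section{An asymptotic approximation scheme for agreeable inputs}
We consider, more generally, inputs of nesting depth $k$, and we round the fractional schedule of Lemma \ref{lp}. Let $\frac1\eps$ be a positive integer, and let
\[
\beta=4m+1,\qquad q=\frac1{m\beta^2},\qquad A=2+\Big\lceil\log_{1+\eps}\frac{2(m+1)}q\Big\rceil,\qquad g=\frac A\eps\ .
\]
We partition the jobs into groups and round each group separately. An unbounded number of groups may be active at the same time, so we cannot allow every group an additive error everywhere. Instead, each group has a \emph{zone}, and its error outside the zone will be purely multiplicative.

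\subsection{The partitioning step}
\paragraph{Classes.} The class of $j$ is the largest number of windows in a sequence that ends with $W_j$, where each window is strictly inside the next. There are $k$ classes, and each of them is agreeable.

\paragraph{Batches.} Fix a class. For $i=1,2,\ldots$, let $\delta_i$ be the smallest deadline of a remaining job, and remove all remaining jobs with $r_j<\delta_i$. These jobs form batch $i$, and they satisfy $r_j<\delta_i\leq d_j$. The \emph{range} of batch $i$ is $[\delta_{i-1},\delta_{i+1})$, where $\delta_0=0$, and $\delta_{i+1}=D$ for the last batch.

Every window $W_j$ of the batch is contained in its range. Indeed, $r_j\geq\delta_{i-1}$ since $j$ was not removed earlier. If there is a next batch, the job defining $\delta_{i+1}$ is released after $r_j$, and its window is not strictly inside $W_j$, so $d_j\leq\delta_{i+1}$. Every time lies in the ranges of at most two batches of the class.

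\paragraph{Families.} Fix a batch. Let $[r,d)$ be a shortest window in it, and let $\lambda=d-r$. The jobs with $r_j\geq r$ form one family, for which we measure time forward from $r$. All other jobs have $d_j\leq d$, since the class is agreeable. They form a second family, for which we measure time backward from $d$, exchanging the roles of release dates and deadlines. (After this reflection we again take intervals to be closed on the left. This affects loads at finitely many times only, so it does not affect costs.) All windows of the batch meet $[r,d)$. Hence, in the time coordinate of its family, every job satisfies
\[
0\leq r_j<\lambda\qquad\mbox{and}\qquad d_j-r_j\geq\lambda\ .
\]

\paragraph{Groups.} Fix a family. For an integer $a\geq0$, group $a$ consists of the jobs with $\lambda\beta^a\leq d_j<\lambda\beta^{a+1}$. For this group let $\sigma=\lambda\beta^{a-1}$. Let $\theta=\sigma$ if $a\geq1$, and $\theta=0$ if $a=0$. The zone of the group is $[\theta,\beta^2\sigma)$. Every time lies in the zones of at most two groups of the family. Every job of the group satisfies
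\begin{equation}\label{group}
W_j\subseteq[0,\beta^2\sigma)\qquad\mbox{and}\qquad|W_j\cap[\theta,\infty)|\geq(\beta-1)\sigma=4m\sigma\ .
\end{equation}
The second property follows from $|W_j|\geq\lambda=\beta\sigma$ if $a=0$, and from $r_j<\theta$ and $d_j\geq\beta\sigma$ if $a\geq1$.

\subsection{The shifting step}
We first show that a nested sequence of constraints only needs to be checked at a few breakpoints. Let $S$ be a set of pairs, each consisting of a job and a placement in the support of its distribution. Let $X(S)$ be the number of pairs of $S$ that appear in the sample, and let $\mu(S)$ be its mean.

\begin{lemma}\label{chain}
Let $\cal S$ be a collection of such sets that is totally ordered by inclusion, with $\mu(S)\leq m$ for all $S\in\cal S$. With probability at least $1-\frac q2$, every $S\in\cal S$ satisfies $X(S)\leq(1+\eps)\mu(S)+A$.
\end{lemma}
\begin{proof}
For $i=1,\ldots,m+1$, let $S_i$ be the largest set of $\cal S$ with $\mu(S_i)<i$, if there is one. By Lemma \ref{chernoff} and the choice of $A$, with probability at least $1-\frac q2$ all these sets satisfy $X(S_i)\leq(1+\eps)i+A-2$. Any $S\in\cal S$ is contained in $S_i$ for $i=\lfloor\mu(S)\rfloor+1$, and $(1+\eps)i\leq(1+\eps)\mu(S)+2$.
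\end{proof}

Fix a group $G$, and let $c_G(t)\leq m$ be the fractional load of its jobs. A job of $G$ is \emph{long} if $p_j>\sigma$, and \emph{short} otherwise. A long job that starts before $\theta$ is still running at time $\theta$. These jobs play the role of the exceeding items of \cite{BEL}.

For $t<\theta$, let $F(t)$ be the expected number of long jobs of $G$ that start no later than $t$. All of them are running at time $t$, so $F(t)\leq c_G(t)$. Let $\tau$ be the first time $t<\theta$ with $F(t)\geq g$, and let $\tau=\theta$ if there is no such time. The expected number of long jobs that start before $\tau$ is at most $g$.

Order the jobs of $G$ by non-increasing length, and sample their placements. A job is \emph{evicted} if at least one of the following holds.
\begin{enumerate}
\item It is long and starts before $\tau$.
\item It is short and starts before $\theta$.
\item At some time $t$ of its placement, more than $(1+\eps)c_G(t)+2A$ sampled placements of jobs preceding it in the order contain $t$.
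\end{enumerate}
Jobs that are not evicted keep their placements. An evicted long job is shifted to its latest placement $[d_j-p_j,d_j)$. Every evicted short job chooses an interval of the form $[2m\sigma i,2m\sigma(i+1))$, with integer $i$, that is contained in $W_j\cap[\theta,\infty)$. Such an interval exists by (\ref{group}). The jobs that choose the same interval are packed into copies of it by Next Fit.

\begin{lemma}\label{third}
Every job satisfies the third condition with probability at most $q$.
\end{lemma}
\begin{proof}
Fix the placement $[s,e)$ of the job. For $t\in[s,e)$, consider the placements of preceding jobs that contain $t$. Let $S_1(t)$ consist of those that start no later than $s$, and let $S_2(t)$ consist of the others. The sets $S_1(t)$ decrease with $t$. The sets $S_2(t)$ increase with $t$, because their placements have length at least $e-s$ and so end after $e$. Moreover, $\mu(S_1(t))+\mu(S_2(t))\leq c_G(t)$. Apply Lemma \ref{chain} to both collections and add the bounds.
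\end{proof}

\begin{lemma}\label{round}
Let $B=2A+1+4(g+5)$. With probability at least $\frac12$, the resulting schedule of $G$ has load at most $(1+2\eps)c_G(t)+B$ at every time $t$ in the zone, and at most $(1+2\eps)c_G(t)$ at every other time $t$.
\end{lemma}
\begin{proof}
Let $L$ be the number of evicted long jobs, and let $P$ be the total length of the evicted short jobs. For each interval used by Next Fit, every copy but the last receives a total length above $(2m-1)\sigma\geq m\sigma$. Hence the load of the evicted jobs never exceeds $Z=L+1+P/(m\sigma)$.

By (\ref{group}), the total length of the jobs of $G$ is at most $m\beta^2\sigma$. By Lemma \ref{third}, the jobs satisfying the third condition have expected total length at most $qm\beta^2\sigma=\sigma$. In particular, the expected number of long jobs among them is at most $1$. The placements satisfying the second condition lie in $[0,2\sigma)$, so their expected total length is at most $2m\sigma$. Thus $E[L]\leq g+1$ and $E[P]\leq3m\sigma$, which gives $E[Z]\leq g+5$.

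By Markov's inequality and Lemma \ref{chain}, the following two events hold together with probability at least $1-\frac14-\frac q2\geq\frac12$. First, $Z\leq4(g+5)$. Second, for every $t<\theta$, at most $(1+\eps)F(t)+A$ long jobs have sampled start times no later than $t$. Assume that both events hold.

Let $t$ be in the zone. Among the non-evicted jobs running at time $t$, consider the last one in the order, if there is any. It does not satisfy the third condition, so there are at most $(1+\eps)c_G(t)+2A+1$ such jobs. The evicted jobs add at most $Z$, as required.

Outside the zone, the load is zero unless $0\leq t<\theta$, and at such a time only long jobs are running. If $t<\tau$, a job running at time $t$ must have been evicted, so its latest placement starts no later than $t$. Then all its placements do, and it contributes $1$ to $F(t)$. Hence the load is at most $F(t)\leq c_G(t)$. If $\tau\leq t<\theta$, note that shifting a long job can only delay its start. Thus the load is at most $(1+\eps)F(t)+A$. This is at most $(1+2\eps)F(t)\leq(1+2\eps)c_G(t)$, since $F(t)\geq g=A/\eps$.
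\end{proof}

\subsection{The post-processing step}
The bounds of Lemma \ref{round} can be checked in polynomial time. For each of the at most $n$ non-empty groups, we repeat the sampling until they hold. The output is the union of the resulting schedules.

Fix a time $t$. A group has load zero at $t$ unless $t$ is in the range of its batch. In each of the $k$ classes there are at most two such batches. Each batch has two families, and in each family $t$ lies in at most two zones. Since $\sum_Gc_G(t)=c(t)\leq m$, the total load is at most $(1+2\eps)m+8kB$. Here $m\leq\opt+1$ and $B=O(\eps^{-2}\log(m+1))$. Rescaling $\eps$ gives the first bound in the next theorem. Choosing $\frac1\eps=\lceil(m/(k\log_2(m+1)))^{1/3}\rceil$ gives the second.

\begin{theorem}\label{agree}
For every $0<\eps\leq1$ there is an algorithm, with running time polynomial in $n$, $\log D$ and $\frac1\eps$, whose cost for inputs of nesting depth $k$ is at most
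\[
(1+\eps)\opt+O\big(k\eps^{-2}\log(\opt+1)\big)\ .
\]
For agreeable inputs there is a polynomial time algorithm of cost at most
\[
\opt+O\big(\opt^{2/3}\log^{1/3}(\opt+1)\big)\ .
\]
\end{theorem}

\section{Lower bounds on the asymptotic approximation ratio}
It is well known that deciding whether one machine suffices is strongly NP-hard, which rules out an absolute ratio below $2$. We show that this gap persists for large optimal costs, by applying the usual reduction recursively.

We reduce from 3-Partition, which is NP-complete when its numbers are written in unary \cite{GJ}. The input consists of positive integers $a_1,\ldots,a_{3z}$, strictly between $V/4$ and $V/2$, whose sum is $zV$. The question is whether they can be split into $z$ sets, each of sum at most $V$.

Let $U=3z+1$. The input $J_0$ has no jobs, and its horizon is $D_0=1$. For $h\geq1$, the horizon of $J_h$ is $D_h=(zVU+z-1)D_{h-1}$. It is divided into \emph{tiles} of length $D_{h-1}$, and every tile contains a translated copy of $J_{h-1}$. The tiles form $z$ \emph{blocks} of $VU$ consecutive tiles each, separated by single tiles. We add the following \emph{top jobs}. For each separating tile there is a job of length $D_{h-1}$ whose window is this tile. For each $i$ there is a job of length $a_iUD_{h-1}$ whose window is $[0,D_h)$.

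The input $J_h$ is laminar. Its windows have at most $h+1$ distinct lengths, so its nesting depth is at most $h+1$. For fixed $h$, its horizon and its number of jobs are polynomial in $z$ and $V$.

\begin{lemma}
If the 3-Partition instance is positive, then $\opt(J_h)\leq h$. Otherwise $\opt(J_h)\geq2h$.
\end{lemma}
\begin{proof}
We use induction on $h$, where the case $h=0$ is trivial. If the instance is positive, all top jobs fit on one machine. The copies of $J_{h-1}$ occupy disjoint tiles, so they share $h-1$ further machines.

Suppose that the instance is negative, and consider any schedule. The placement of the top job of $a_i$ contains a run of at least $a_iU-1\geq1$ whole tiles. Assume that no tile is contained in the placements of two top jobs. Then these runs are disjoint and avoid the separating tiles, so each of them lies in one block. The runs of one block satisfy $\sum(a_iU-1)\leq VU$, and hence $\sum a_i\leq V+\frac{3z}U<V+1$. This gives a valid partition, a contradiction.

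Thus two top jobs are running throughout some tile. The copy of $J_{h-1}$ in this tile has load at least $2(h-1)$ at some time, where the total load is therefore at least $2h$.
\end{proof}

\begin{theorem}
For every fixed $h\geq1$ it is NP-hard to distinguish $\opt\leq h$ from $\opt\geq2h$, for laminar inputs of nesting depth at most $h+1$ with polynomially bounded $D$.
\end{theorem}

An algorithm for laminar inputs with asymptotic ratio below $2$ would separate the two cases for a sufficiently large constant $h$. So would an algorithm of cost at most $\frac32\opt+o(k)$ for inputs of nesting depth $k$. Hence the ratio $2$ is the best possible for laminar inputs unless NP has randomized quasi-polynomial time algorithms. Similarly, the linear dependence on $k$ in Theorem \ref{agree} is necessary unless NP has randomized polynomial time algorithms.

\end{document}
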